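\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eg}{\underline EG}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ulim}{\lim\nolimits_\omega}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\centerline{\Large\bf Finite solvable groups acting on weakly modular graphs}

\vspace{8mm}

\begin{footnotesize}
\noindent {\bf Abstract.}
We prove a fixed point theorem for finite solvable groups acting on arbitrary weakly modular graphs of bounded degree: such a group has an orbit whose diameter is bounded in terms of the degree of the graph and the order of the group. It follows that a weakly modular group has finitely many conjugacy classes of solvable subgroups of each finite order, that their centralizers are undistorted and of type $F_\infty$, and that the corresponding classifying spaces have finite type. \\
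The proof takes place in asymptotic cones. We show that these have a metric property, confluence, which kills all homotopy groups and which passes to the fixed point set of an isometry of prime order. The case of non-solvable groups remains open.
\end{footnotesize}

\bigskip

\section{Introduction}
\label{intro}

A finite group of isometries of a complete CAT(0) space fixes a point. Consequently, a CAT(0) group has only finitely many conjugacy classes of finite subgroups \cite{BrHa}. Finding a counterpart of this theorem has been one of the first tests for every combinatorial notion of nonpositive curvature. For systolic and weakly systolic complexes the counterpart is due to Chepoi and Osajda \cite{ChOs}. They identified the $1$--skeleta of weakly systolic complexes as the weakly modular graphs without induced $4$--cycles, and they obtained an invariant simplex by dismantling these graphs.

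\emph{Weakly modular graphs} are defined by two simple conditions on distances, the triangle and the quadrangle conditions. They were proposed by Chalopin--Chepoi--Hirai--Osajda \cite{CCHO} as a common framework for combinatorial nonpositive curvature. They include the $1$--skeleta of CAT(0) cubical and of weakly systolic complexes, all Helly graphs and all modular graphs, as well as the $1$--skeleta of $\widetilde A_n$ buildings and suitable Cayley graphs of Garside groups \cite{HaHu}. A group acting geometrically on such a graph is called \emph{weakly modular}.

Fixed point theorems are known for several subclasses: median graphs \cite{BavdV}, weakly bridged graphs \cite{ChOs}, bucolic graphs \cite{BCCGO}, Helly graphs \cite{CCGHO}, and sweakly modular graphs, which have Helly thickenings \cite{CCHO}. Each of the proofs depends on additional structure, such as a dismantling order, a product decomposition or the Helly property. For the whole class, the stability of intervals \cite{CCGHO} and a theorem of Lang \cite{La} provide fixed points in the injective hull of the graph. The hull need not lie within bounded distance of the graph, however, so this does not control the finite subgroups. We are not aware of a fixed point theorem for general weakly modular graphs, even for a single involution.

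In this paper we prove such a theorem for all finite solvable groups, with no assumption on the graph beyond a bound on its degrees. The role of dismantlability is played by the following notion. A complete geodesic space $Y$ is \emph{confluent} if there is a constant $C$ such that, for every point $u$ and every ball $B_r(z)$, some point within distance $Cr$ of $z$ lies between $u$ and \emph{all} points of the ball. We now state the main results.

The first one, proved in Section \ref{cones}, describes the large scale geometry of weakly modular graphs.

\medskip\noindent
{\bf Theorem A.} {\it Let $Y$ be an asymptotic cone of a weakly modular graph with degrees at most $\Delta$. Then $Y$ is confluent, all homotopy groups of $Y$ vanish, and every compact subset of $Y$ has dimension at most $\Delta+1$.}
\medskip

The purely topological part of Theorem A would give fixed points only for groups of prime power order. The reason for isolating confluence is that it is inherited by fixed point sets, so that one can climb a subnormal series. This is done in Section \ref{fixedpt}.

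\medskip\noindent
{\bf Theorem B.} {\it Let a finite solvable group $H$ act by isometries on a confluent space $Y$ whose compact subsets have bounded dimension. Then the fixed point set $Y^H$ is nonempty and confluent. In particular, it is geodesic and all its homotopy groups vanish.}
\medskip

Returning to graphs, we obtain the fixed point theorem.

\medskip\noindent
{\bf Theorem C.} {\it For all $\Delta$ and $n$ there are constants $D$ and $c$ with the following property. If a solvable group $H$ of order $n$ acts by automorphisms on a weakly modular graph with degrees at most $\Delta$, then $H$ has an orbit of diameter at most $D$. More precisely, every vertex $x$ is within distance $c\diam(Hx)$ of such an orbit.}
\medskip

The conclusion cannot be improved to an invariant clique, and $D$ has to depend on $\Delta$. Both facts are shown by the antipodal involution of a hypercube. Theorem C has the usual consequence for conjugacy classes (Corollary \ref{conj} below).

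\medskip\noindent
{\bf Corollary.} {\it A weakly modular group has only finitely many conjugacy classes of solvable subgroups of any given finite order, and hence of elements of any given finite order. If the orders of its finite subgroups are bounded, for example if it is virtually torsion-free, then it has only finitely many conjugacy classes of finite solvable subgroups.}
\medskip

In Section \ref{fixedsets} we study the set of almost fixed vertices, and deduce the next two theorems.

\medskip\noindent
{\bf Theorem D.} {\it Let $H$ be a finite solvable subgroup of a weakly modular group $G$. Then the centralizer and the normalizer of $H$ are finitely generated and undistorted in $G$, are of type $F_\infty$, and have polynomially bounded Dehn functions.}

\medskip\noindent
{\bf Theorem E.} {\it For every $n$, a weakly modular group $G$ has a model of finite type for the classifying space for the family of solvable subgroups of order at most $n$. In particular, if the finite subgroups of $G$ are solvable and of bounded order, then $G$ has a model of finite type for $\eg$.}
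\medskip

These statements do not follow from finiteness properties of $G$. Leary--Nucinkis \cite{LeNu} constructed groups of type $VF$ with no model of finite type for $\eg$. For every finite group not of prime power order, $\Z/6$ for instance, Leary \cite{Le} constructed a group of type $VF$ containing infinitely many conjugacy classes of copies of it.

Our results fall short of a complete extension of \cite{ChOs} in three respects. We do not treat non-solvable groups. The constant $D$ depends on $|H|$, so we do not bound the orders of finite subgroups. Finally, the models in Theorem E are not shown to be finite dimensional. The first two points are discussed in Section \ref{final}.

Several ideas used below come from earlier work. Kar \cite{Ka} controlled finite subgroups through the geometry of asymptotic cones when these are CAT(0). Hambleton--Savin \cite{HaSa} developed a coarse Smith theory for $p$--groups. The filling of spheres by repeated subdivision in Proposition \ref{filling} follows a scheme of Gromov \cite{Gr} and Riley \cite{Ri}.

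\section{Preliminaries}
\label{prelim}

\subsection{Graphs and metric spaces}
In a metric space, $B_r(z)$ is the closed ball of radius $r$ about $z$, and
$$I(u,z)=\{x:\ d(u,x)+d(x,z)=d(u,z)\}$$
is the \emph{interval} between $u$ and $z$. We write $d_u$ for the function $d(u,\cdot)$. We will use Menger's theorem \cite{Me}: a complete metric space is geodesic if $I(u,z)\neq\{u,z\}$ whenever $u\ne z$.

Graphs are connected and simple, and are identified with their vertex sets equipped with the path metric. A graph is \emph{weakly modular} if the following two conditions hold for every vertex $u$ and all distinct vertices $v,w$ with $d(u,v)=d(u,w)=k$.

\medskip\noindent
{\it Triangle condition} (T): if $v$ and $w$ are adjacent, then they have a common neighbor at distance $k-1$ from $u$.

\medskip\noindent
{\it Quadrangle condition} (Q): if $v$ and $w$ are not adjacent and have a common neighbor at distance $k+1$ from $u$, then they have a common neighbor at distance $k-1$ from $u$.

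\subsection{Asymptotic cones}
Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Let $X_n$ be weakly modular graphs with degrees at most $\Delta$, let $o_n\in X_n$, and let $\lambda_n\to\infty$. We call the ultralimit
$$Y=\ulim (X_n,\ d/\lambda_n,\ o_n)$$
a \emph{cone of degree $\Delta$}; cf.\ \cite[Chapter I.5]{BrHa}. The graphs $X_n$ are allowed to vary with $n$. The space $Y$ is complete and geodesic. For subsets $A_n\subseteq X_n$, we denote by $\ulim A_n$ the set of points of $Y$ having a representative $(a_n)$ with $a_n\in A_n$ for $\omega$--almost all $n$. This set is closed.

\subsection{Dimension and free actions}
For compact metric spaces the covering dimension equals the small inductive dimension. By Hurewicz's theorem, if $K$ is a compact metric space and $f\colon K\to\R$ is continuous, then $\dim K\le 1+\sup_t\dim f^{-1}(t)$. See \cite{En} for both facts.

For a prime $p$, let $E_N$ be the join of $N+2$ copies of $\Z/p$. It is an $N$--connected simplicial complex of dimension $N+1$, and $\Z/p$ permutes its simplices freely. Dold's theorem \cite{Do} states that there is no equivariant map from an $N$--connected $\Z/p$--space to a free $\Z/p$--complex of dimension at most $N$. We need it in the following form.

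\begin{lemma}[Borsuk--Ulam]
\label{dold}
Let $\Z/p$ act on a compact metric space $K$ of dimension at most $N$. If there is a continuous equivariant map $E_N\to K$, then the action has a fixed point.
\end{lemma}

\begin{proof}
Otherwise the action is free, since $p$ is prime. The quotient is then locally homeomorphic to $K$, so it has dimension at most $N$. Cover it by finitely many evenly covered open sets, with multiplicity at most $N+1$. The nerve of the lifted cover is a free $\Z/p$--complex of dimension at most $N$. A lifted partition of unity maps $K$ equivariantly to this nerve, which contradicts Dold's theorem.
\end{proof}

\subsection{Group actions}
An action of a group $G$ on a locally finite graph is \emph{geometric} if it has finite vertex stabilizers and finitely many orbits of vertices. The degrees of the graph are then bounded.

Let $\mathcal F$ be a family of subgroups of $G$, closed under conjugation and under taking subgroups. A \emph{model for the classifying space for $\mathcal F$} is a $G$--CW complex whose isotropy groups lie in $\mathcal F$ and in which every member of $\mathcal F$ has contractible fixed point set. The model is of \emph{finite type} if it has finitely many orbits of cells in each dimension. For the family of all finite subgroups the classifying space is denoted $\eg$.

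We will use the following theorem on a finitely generated group $\Gamma$. If all asymptotic cones of $\Gamma$ are $N$--connected, then $\Gamma$ is of type $F_{N+1}$ \cite{Ri}. If they are all simply connected, then the Dehn function of $\Gamma$ is bounded by a polynomial \cite{Gr,Ri}.

\section{Lower bounds and walls in weakly modular graphs}
\label{graphs}

Throughout this section $X$ is a weakly modular graph with degrees at most $\Delta$, and $u$ is a vertex of $X$. We write $w\preceq z$ if $w\in I(u,z)$. This is a partial order. A \emph{lower neighbor} of $z$ is a neighbor $v$ with $v\preceq z$.

The first lemma is a form of the known stability of intervals in weakly modular graphs \cite{CCGHO}.

\begin{lemma}[Ladders]
\label{ladder}
Let $w\preceq z$ and let $z'$ be any vertex. Then there is a vertex $w'$ with $w'\preceq w$, $w'\preceq z'$ and $d(w,w')\le d(z,z')$.
\end{lemma}

\begin{proof}
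By moving along a geodesic from $z$ to $z'$, we reduce to the case of adjacent $z,z'$. If $z\preceq z'$, take $w'=w$. If $d(u,z)=d(u,z')$, then (T) gives a common lower neighbor of $z$ and $z'$, and we may replace $z'$ by it. So assume that $z'$ is a lower neighbor of $z$, and argue by induction on $d(w,z)$.

If $w=z$, take $w'=z'$. Otherwise let $v$ be a neighbor of $z$ in $I(w,z)$. If $v=z'$, take $w'=w$. If $v\ne z'$, then by (T) or (Q) the vertices $v$ and $z'$ have a common lower neighbor $v'$. The induction hypothesis for $w,v,v'$ gives $w'\preceq w$ with $d(w,w')\le 1$ and $w'\preceq v'\preceq z'$.
\end{proof}

\begin{lemma}[A lower bound for a ball]
\label{lower}
For every vertex $z$ and every integer $r\ge 1$ there is a vertex $w$ such that $d(z,w)\le \Delta r$ and $w\preceq z'$ for all $z'\in B_r(z)$.
\end{lemma}

\begin{proof}
Let $r=1$, and let $z_1,\dots,z_m$ be the neighbors of $z$. Put $w_0=z$. Since $w_{i-1}\preceq z$, Lemma \ref{ladder} gives $w_i$ with $w_i\preceq w_{i-1}$, $w_i\preceq z_i$ and $d(w_{i-1},w_i)\le1$. The vertex $w_m$ is as required.

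Let $r\ge2$. Choose $v$ for the ball $B_1(z)$ and then, by induction, choose $w$ for the ball $B_{r-1}(v)$. Thus $d(z,w)\le\Delta r$. Given $z'\in B_r(z)$, pick $z''\in B_1(z)$ with $d(z',z'')\le r-1$. Since $v\preceq z''$, Lemma \ref{ladder} gives a vertex $v'\in B_{r-1}(v)$ with $v'\preceq z'$. Hence $w\preceq v'\preceq z'$.
\end{proof}

An \emph{ideal with root $u$} is a possibly empty set $J\subseteq X$ such that $I(u,z)\subseteq J$ for all $z\in J$. It has \emph{width at most $k$} if each of its vertices has at most $k$ lower neighbors. For example, $X$ is an ideal of width at most $\Delta$. For $a\in J$ put
\begin{align*}
J_a&=\{z\in J:\ a\preceq z\},\\
\partial J_a&=\{z\in J_a:\ \text{some lower neighbor of $z$ is not in $J_a$}\}.
\end{align*}
We call $\partial J_a$ the \emph{wall} of $a$ in $J$. The bound on dimension in Theorem A rests on the observation that walls are again ideals, of smaller width.

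\begin{lemma}[Walls]
\label{walls}
Let $J$ be an ideal with root $u$, of width at most $k\ge1$, and let $a\in J$.
\begin{itemize}
\item[(i)] The wall $\partial J_a$ is an ideal with root $a$, of width at most $k-1$.
\item[(ii)] If $z\in J_a$ and $y\in J\setminus J_a$, then $d(z,\partial J_a)\le d(z,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z\in\partial J_a$, and let $z'\notin J_a$ be a lower neighbor of $z$. As $z'\in J$, we have $a\not\preceq z'$. Take $w\in I(a,z)$. Then $a\preceq w\preceq z$, so $w\in J_a$. Lemma \ref{ladder} gives $w'\preceq w$ with $w'\preceq z'$ and $d(w,w')\le1$. Since $a\not\preceq w'$, the vertex $w'$ differs from $w$, and it is a lower neighbor of $w$ outside $J_a$. Hence $w\in\partial J_a$, and the wall is an ideal with root $a$.

The lower neighbors of $z$ with respect to the root $a$ lie in $I(a,z)$. So they are lower neighbors of $z$ with respect to $u$, and they are different from $z'$. There are at most $k-1$ of them.

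(ii) Lemma \ref{ladder} gives $w'$ with $w'\preceq z$, $w'\preceq y$ and $d(z,w')\le d(z,y)$. As $a\not\preceq y$, we have $w'\notin J_a$. On a geodesic from $z$ to $w'$, each vertex is a lower neighbor of the preceding one. The last vertex of this geodesic lying in $J_a$ therefore belongs to $\partial J_a$.
\end{proof}

\section{Confluence of asymptotic cones}
\label{cones}

In this section we prove Theorem A. It is convenient to define confluence for functions, because later the base point $u$ will have to escape to infinity.

Let $Y$ be a metric space and let $h\colon Y\to\R$ be $1$--Lipschitz. We write
$$w\preceq_h z\quad\text{if}\quad h(z)=h(w)+d(w,z).$$
This is a partial order. If $w\preceq_h z$, then $y\preceq_h z$ for every $y\in I(w,z)$. For $A\subseteq Y$ put
$$\dn_hA=\{w:\ w\preceq_h a\text{ for some }a\in A\},\qquad
[w,A]=\dn_{d_w}A=\bigcup_{a\in A}I(w,a).$$
These sets are closed when $A$ is compact.

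The function $h$ is \emph{$C$--confluent} if for all $z\in Y$ and $r>0$ there is a point $w$ such that $d(z,w)\le Cr$ and $w\preceq_h z'$ for all $z'\in B_r(z)$. The space $Y$ is \emph{$C$--confluent} if it is nonempty, complete and geodesic, and all the functions $d_u$, $u\in Y$, are $C$--confluent.

\begin{proposition}[Confluence]
\label{confl}
Let $Y=\ulim(X_n,d/\lambda_n,o_n)$ be a cone of degree $\Delta$. For arbitrary vertices $u_n\in X_n$, the function
$$h(z)=\ulim\frac{d(u_n,z_n)-d(u_n,o_n)}{\lambda_n},\qquad z=(z_n),$$
is $\Delta$--confluent. In particular, $Y$ is $\Delta$--confluent.
\end{proposition}

\begin{proof}
The function $h$ is well defined and $1$--Lipschitz. Given $z=(z_n)$ and $r>0$, apply Lemma \ref{lower} with base point $u_n$ to the ball of radius $r_n=\lceil r\lambda_n\rceil$ about $z_n$. The resulting vertices $w_n$ define a point $w$ with $d(z,w)\le\Delta r$. Every $z'\in B_r(z)$ has a representative with $z_n'\in B_{r_n}(z_n)$. Then $d(u_n,z'_n)=d(u_n,w_n)+d(w_n,z_n')$, and so $w\preceq_h z'$. Finally, if $(u_n)$ represents a point $u\in Y$, then $h-d_u$ is constant.
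\end{proof}

\begin{proposition}[Dimension]
\label{dimension}
Every compact subset of a cone $Y$ of degree $\Delta$ has dimension at most $\Delta+1$.
\end{proposition}

\begin{proof}
By Hurewicz's theorem, applied to the distance from the base point, it suffices to bound by $\Delta$ the dimension of compact subsets of spheres about that point. This is the case $J_n=X_n$, $u_n=o_n$, $k=\Delta$ of the following claim.

\medskip\noindent
{\bf Claim:} {\it Let $J_n\subseteq X_n$ be ideals of width at most $k$, whose roots $u_n$ represent a point $u\in Y$. If $K\subseteq\ulim J_n$ is compact and $d_u$ is constant on $K$, then $\dim K\le k$.}

\medskip\noindent
{\bf Proof of the Claim:} We use induction on $k$. If $k=0$, then $J_n\subseteq\{u_n\}$, and $K$ has at most one point.

Let $k\ge1$, $z\in K$ and $r>0$. Represent $z$ by vertices $z_n\in J_n$. Let $a_n$ be the vertex given by Lemma \ref{lower} for the base point $u_n$ and the ball of radius $\lceil r\lambda_n\rceil$ about $z_n$. Then $a_n\in J_n$, and $(a_n)$ represents a point $a$ with $d(a,z)\le\Delta r$. Consider the closed subset
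$$U=K\cap\ulim (J_n)_{a_n}$$
of $K$. It contains every $y\in K$ with $d(y,z)<r$, since such a point has a representative with $y_n\in J_n$ and $d(y_n,z_n)\le r\lambda_n$ for $\omega$--almost all $n$. Moreover, every $y\in U$ satisfies
$$d(a,y)=d(u,y)-d(u,a)=d(u,z)-d(u,a)=d(a,z).$$
Thus $U$ is a neighborhood of $z$ in $K$, it has diameter at most $2\Delta r$, and $d_a$ is constant on it.

Put $W=\ulim\partial(J_n)_{a_n}$. Let $y\in U$ and $y'\in K\setminus U$. We can represent them with $y_n\in (J_n)_{a_n}$ and $y'_n\in J_n\setminus(J_n)_{a_n}$ for $\omega$--almost all $n$. By Lemma \ref{walls}(ii), $d(y,W)\le d(y,y')$. As $W$ is closed, the frontier of $U$ in $K$ is a compact subset of $W\cap U$. By Lemma \ref{walls}(i) and the induction hypothesis, this frontier has dimension at most $k-1$. It contains the frontier of the interior of $U$. Since $z$ and $r$ were arbitrary, $K$ has small inductive dimension at most $k$.
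\end{proof}

The next proposition completes the proof of Theorem A. Its main point is that a sphere can be filled \emph{below} itself.

\begin{proposition}[Descending fillings]
\label{filling}
Let $Y$ be a $C$--confluent space, let $h$ be a $C$--confluent function on $Y$, and put $\kappa=2C+2$. For every $k\ge0$, every continuous map $f\colon S^k\to Y$ extends to a continuous map
$$F\colon D^{k+1}\to\dn_hf(S^k)\qquad\text{with}\qquad \diam F(D^{k+1})\le\kappa\diam f(S^k).$$
\end{proposition}

\begin{proof}
First observe that for every $C$--confluent function $h'$ and every nonempty bounded set $A$ there is a point $w$ such that
\begin{equation}
\label{star}
[w,A]\subseteq\dn_{h'}A\qquad\text{and}\qquad\diam[w,A]\le\kappa\diam A .
\end{equation}
This is clear if $A$ is a point. Otherwise apply the confluence of $h'$ to a ball of radius $\diam A$ centered in $A$. The resulting point $w$ lies below all of $A$, and $[w,A]$ lies in the ball of radius $(C+1)\diam A$ about $w$.

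In view of \eqref{star}, it suffices to prove the following statement.

\medskip\noindent
$(\mathrm F_k)$ {\it For every $w\in Y$, every continuous map $f\colon S^k\to Y$ extends to a continuous map $D^{k+1}\to[w,f(S^k)]$.}
\medskip

For $k=0$, concatenate two geodesics meeting at $w$. Let $k\ge1$, and assume $(\mathrm F_j)$ for all $j<k$. Together with \eqref{star} for $h'=d_w$, this gives:

\medskip\noindent
$(\dagger)$ {\it For $j<k$, a map $S^j\to Y$ with image $A$ extends to a map $D^{j+1}\to[w,A]$ whose image has diameter at most $\kappa\diam A$.}
\medskip

Such an extension does not increase the maximum of $d_w$. If $A$ lies in $Z:=[w,f(S^k)]$, then so does the image of the extension.

\medskip\noindent
{\bf Claim:} {\it For every $\eta>0$ there are a decomposition of $D^{k+1}$ into finitely many closed $(k+1)$--cells and a continuous extension of $f$ to the union of their boundaries, with values in $Z$, such that the image of each boundary has diameter at most $\eta$.}

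\medskip\noindent
{\bf Proof of the Claim:} Put $\theta=\eta/(3(3\kappa)^k)$. We construct maps $f_i\colon S^k\to Z$, starting from $f_0=f$, and we view $f_i$ as a map on $S^k\times\{i\}$.

Given $f_i$, choose a triangulation $T_i$ of $S^k$, subdividing $T_{i-1}$ if $i\geq 1$, such that the image of each simplex under $f_i$ has diameter at most $\theta$. For a vertex $v$ of $T_i$, send $(v,i+1)$ to a point of $I(w,f_i(v))$ at distance $\min\{\theta,d_w(f_i(v))\}$ from $f_i(v)$. Using $(\dagger)$, extend the map over the remaining cells of dimension at most $k$ of the product complex $T_i\times[i,i+1]$, in order of increasing dimension. Let $f_{i+1}$ be the restriction to $S^k\times\{i+1\}$.

The endpoints of each edge of the product complex have images at distance at most $3\theta$. In a simplex or a prism of dimension at least $2$, any two facets belong to a chain of at most three consecutively intersecting facets. By induction on $j$, the image of each $j$--cell with $1\le j\le k$ therefore has diameter at most $(3\kappa)^j\theta$. So the image of the boundary of each $(k+1)$--cell has diameter at most $\eta$.

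The map $f_{i+1}$ is obtained from its values on the vertices by applications of $(\dagger)$. Hence
$$\max d_w\circ f_{i+1}\le\max\{0,\ \max d_w\circ f_i-\theta\},$$
and $f_m$ is the constant map to $w$ for some $m$. Identify $D^{k+1}$ with $S^k\times[0,m]$ capped off by one more cell along $S^k\times\{m\}$. This proves the Claim.

\medskip
We now apply the Claim repeatedly. At stage $n$ we have a finite decomposition of $D^{k+1}$ into cells, and an extension of $f$, still denoted by $f$, to their boundaries. For each cell $e$ we also have a point $w_e$ and the closed set $Z_e=[w_e,f(\partial e)]$. At stage $0$ the only cell is $e=D^{k+1}$, with $w_e=w$ and $Z_e=Z$.

To pass to stage $n+1$, apply the Claim to each cell $e$, with $w_e$ in place of $w$ and with $\eta=2^{-n-1}/\kappa$. For each new cell $e'\subseteq e$ choose $w_{e'}$ by \eqref{star}, applied to $h'=d_{w_e}$ and $A=f(\partial e')$. Then
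$$Z_{e'}\subseteq Z_e\qquad\text{and}\qquad\diam Z_{e'}\le 2^{-n-1}.$$

Define $F=f$ on the boundaries of the cells of all stages. Any other point $x$ lies in a unique cell $e_n$ of each stage $n$. By completeness, $\bigcap_nZ_{e_n}$ is a single point, and we define $F(x)$ to be this point. Then $F(e)\subseteq Z_e$ for every cell $e$. The cells of stage $n\ge1$ containing a given point cover a neighborhood of that point, and $F$ oscillates by at most $2^{1-n}$ on their union. Hence $F$ is continuous, which proves $(\mathrm F_k)$.
\end{proof}

\section{Fixed point theorem}
\label{fixedpt}

In this section we prove Theorems B and C. A \emph{$(C,N)$--space} is a $C$--confluent space whose compact subsets have dimension at most $N$. By Propositions \ref{confl} and \ref{dimension}, a cone of degree $\Delta$ is a $(\Delta,\Delta+1)$--space.

In the next two lemmas, $Y$ is a $(C,N)$--space and $g$ is an isometry of $Y$ with $g^p=\mathrm{id}$, where $p$ is prime. We put
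$$b=1+(4C+4)^{N+1}.$$

\begin{lemma}[A fixed point below an orbit]
\label{prime}
Let $O$ be the $\langle g\rangle$--orbit of a point $x\in Y$. Then $g$ fixes a point $y$ with $d(x,y)\le b\diam O$. If $h$ is a $g$--invariant $C$--confluent function, then $y$ can be chosen in $\dn_hO$.
\end{lemma}

\begin{proof}
Let $\Z/p$ act on $Y$ through $g$. We construct an equivariant map $E_N\to Y$. Send the vertices equivariantly to $O$. Then proceed by induction on dimension: extend over one simplex in each orbit by Proposition \ref{filling}, and over the other simplices by equivariance. In Proposition \ref{filling} we use the function $h$ if it is given, and the function $d_x$ otherwise.

Any two facets of a simplex of dimension at least $2$ intersect. So the image of a $j$--simplex has diameter at most $(2\kappa)^j\diam O$, where $\kappa=2C+2$. This image also meets $O$. Hence the image $K$ of $E_N$ lies within distance $b\diam O$ of $x$. If $h$ is given, then $K\subseteq\dn_hO$, because $\dn_hO$ is $g$--invariant and closed downwards under $\preceq_h$. Finally, $K$ is compact and invariant, so it contains a fixed point by Lemma \ref{dold}.
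\end{proof}

\begin{lemma}[Heredity]
\label{heredity}
Let $C'=(1+2b)C$. The fixed point set $Y^g$, with the restricted metric, is a $(C',N)$--space. The restriction to $Y^g$ of a $g$--invariant $C$--confluent function is $C'$--confluent.
\end{lemma}

\begin{proof}
Let $h$ be $g$--invariant and $C$--confluent, and let $z\in Y^g$ and $r>0$. Choose $w$ with $d(z,w)\le Cr$ and $w\preceq_hz'$ for all $z'\in B_r(z)$. Since $z$ and $h$ are invariant, every point in the orbit $O$ of $w$ has the same two properties. In particular $\diam O\le 2Cr$. Lemma \ref{prime} gives a point $y\in Y^g\cap\dn_hO$ with $d(w,y)\le 2bCr$. Then $d(z,y)\le C'r$, and $y\preceq_hz'$ for all $z'\in B_r(z)$. This proves the second assertion. It applies in particular to $h=d_u$ for every $u\in Y^g$.

The set $Y^g$ is closed, hence complete, and it is nonempty by Lemma \ref{prime}. It remains to show that it is geodesic. Let $u\ne z$ be points of $Y^g$, and put $t=d(u,z)/(2+2b)$. Choose $x\in I(u,z)$ with $d(x,z)=t$. The orbit $O$ of $x$ consists of points of $I(u,z)$ at distance $t$ from $z$. Lemma \ref{prime}, with $h=d_u$, gives a fixed point $y\in[u,O]\subseteq I(u,z)$ with $d(x,y)\le 2bt$. We have
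$$d(u,y)\le d(u,z)-t\qquad\text{and}\qquad d(z,y)\le(1+2b)t<d(u,z),$$
so $y$ differs from both $z$ and $u$. By Menger's theorem, $Y^g$ is geodesic.
\end{proof}

Theorem B follows from the next statement and Proposition \ref{filling}.

\begin{theorem}[Fixed points in confluent spaces]
\label{solvable}
Let $H$ be a finite solvable group. There are constants $C_H$ and $b_H$, depending only on $C$, $N$ and $H$, such that the following holds for every isometric action of $H$ on a $(C,N)$--space $Y$.
\begin{itemize}
\item[(i)] The set $Y^H$ is a $(C_H,N)$--space.
\item[(ii)] For every $x\in Y$ there is $y\in Y^H$ with $d(x,y)\le b_H\diam(Hx)$.
\item[(iii)] If $h$ is an $H$--invariant $C$--confluent function, then its restriction to $Y^H$ is $C_H$--confluent, and $y$ in {\rm (ii)} can be chosen with $h(y)\le h(x)$.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $|H|$. The trivial group is clear. Otherwise $H$ has a normal subgroup $K$ of prime index. By induction, $Y^K$ is a $(C_K,N)$--space, and the restriction of $h$ to it is $C_K$--confluent. A generator $g$ of $H/K$ acts on $Y^K$, and $(Y^K)^g=Y^H$. Lemma \ref{heredity} now gives (i) and the first part of (iii).

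Given $x$, choose $x'\in Y^K$ with $d(x,x')\le b_K\diam(Hx)$ and, if $h$ is given, with $h(x')\le h(x)$. Then $\diam(Hx')\le(1+2b_K)\diam(Hx)$. Apply Lemma \ref{prime} to $x'$ in the space $Y^K$. This gives (ii). It also gives $h(y)\le h(x')\le h(x)$, since $h$ is constant on the orbit of $x'$.
\end{proof}

We now return to graphs. Fix $\Delta$ and a finite solvable group $H$. Let $b_H$ be the constant of Theorem \ref{solvable} for $C=\Delta$ and $N=\Delta+1$, and put $c=2(b_H+1)$. When $H$ acts on a graph, we write
$$\rho(x)=\diam(Hx).$$
Note that $|\rho(x)-\rho(y)|\le 2d(x,y)$.

\begin{lemma}[Shrinking an orbit]
\label{shrink}
For every $\varepsilon>0$ there is $R=R(\Delta,H,\varepsilon)\ge1$ with the following property. Let $H$ act on a weakly modular graph with degrees at most $\Delta$, and let $x$ be a vertex with $\rho(x)\ge R$.
\begin{itemize}
\item[(i)] There is a vertex $y$ with $d(x,y)\le\frac c2\,\rho(x)$ and $\rho(y)\le\varepsilon\rho(x)$.
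\item[(ii)] If $u$ is a vertex with $\rho(u)\le\rho(x)/R$, then $y$ can be chosen so that, in addition, $d(u,y)\le d(u,x)+\varepsilon\rho(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each assertion persists when $R$ is increased, so we may prove them separately.

Suppose that (i) fails for every $R=n$, and let $(X_n,x_n)$ be a counterexample. Put $\lambda_n=\rho(x_n)\ge n$ and $Y=\ulim(X_n,d/\lambda_n,x_n)$. The group $H$ acts on $Y$ by isometries, and the orbit of the base point $x$ has diameter $1$. By Theorem \ref{solvable}(ii), there is a fixed point $y=(y_n)$ with $d(x,y)\le b_H<c/2$. For $\omega$--almost all $n$ the vertex $y_n$ satisfies (i), a contradiction.

For (ii), the counterexamples also contain vertices $u_n$ with $\rho(u_n)\le\lambda_n/n$. Let $h$ be the $\Delta$--confluent function associated with $(u_n)$ in Proposition \ref{confl}. For every $g\in H$ and $z\in X_n$ we have
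$$|d(u_n,gz)-d(u_n,z)|\le\rho(u_n),$$
so $h$ is $H$--invariant. By Theorem \ref{solvable}(iii), we may choose $y$ with $h(y)\le h(x)=0$. Then $y_n$ satisfies all three inequalities for $\omega$--almost all $n$, again a contradiction.
\end{proof}

There are only finitely many groups of each order, so Theorem C is a consequence of the following.

\begin{theorem}[The fixed point theorem]
\label{fpt}
There is $D=D(\Delta,H)\ge1$ such that, whenever $H$ acts on a weakly modular graph with degrees at most $\Delta$, every vertex $x$ lies within distance $c\rho(x)$ of the set
$$F=\{y:\ \rho(y)\le D\}.$$
In particular, $F$ is nonempty.
\end{theorem}

\begin{proof}
Let $D=R(\Delta,H,\frac12)$. Starting from $x$, apply Lemma \ref{shrink}(i) as long as the orbit of the current vertex has diameter greater than $D$. Each step at least halves this diameter, so the process ends in $F$. The distance traveled is at most $\frac c2\rho(x)(1+\frac12+\frac14+\cdots)=c\rho(x)$.
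\end{proof}

\begin{corollary}[Conjugacy classes]
\label{conj}
A weakly modular group $G$ has only finitely many conjugacy classes of subgroups isomorphic to a given finite solvable group $H$.
\end{corollary}

\begin{proof}
Let $G$ act geometrically on a weakly modular graph with degrees at most $\Delta$, and let $V_0$ be a finite set of representatives of the orbits of vertices. With $D=D(\Delta,H)$, the set
\begin{equation}
\label{sigma}
\Sigma=\{\gamma\in G:\ d(v,\gamma v)\le D\text{ for some }v\in V_0\}
\end{equation}
is finite. By Theorem \ref{fpt}, every subgroup $H'\cong H$ of $G$ has an orbit $H'gv$ of diameter at most $D$, for some $g\in G$ and $v\in V_0$. Then $g^{-1}H'g\subseteq\Sigma$, and $\Sigma$ contains only finitely many subgroups.
\end{proof}

\section{Connectivity of the almost fixed set}
\label{fixedsets}

The aim of this section is to prove Theorems D and E. Let a finite solvable group $H$ act on a weakly modular graph $X$ with degrees at most $\Delta$. We keep the notation $\rho$, $c$, $D$, $F$ of Section \ref{fixedpt}, and we give $F$ the metric restricted from $X$.

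\begin{proposition}[The almost fixed set is undistorted]
\label{undist}
There is $L'$ such that any two vertices $u,z\in F$ are joined by a sequence of vertices of $F$ having at most $d(u,z)$ steps, each of length at most $L'$.
\end{proposition}

\begin{proof}
Put $R=R(\Delta,H,\frac1{16})$ and $D'=RD$. Choose an integer $L$ with
$$L\ge 1+\tfrac1{15}(2L+D)+cD',$$
and put $L'=L+c(2L+D)+cD'$. If $d(u,z)\le L$, one step suffices. Assume that $d(u,z)>L$. By induction, it is enough to find $z'\in F$ with $d(z,z')\le L'$ and $d(u,z')\le d(u,z)-1$.

Choose $x_0\in I(u,z)$ with $d(x_0,z)=L$. Then $\rho(x_0)\le 2L+D$. As long as $\rho(x_j)\ge D'$, we have $\rho(x_j)\ge R$ and $\rho(u)\le\rho(x_j)/R$. So Lemma \ref{shrink}(ii), with $\varepsilon=\frac1{16}$, produces a next vertex $x_{j+1}$. The process stops at a vertex $x_m$ with $\rho(x_m)<D'$, and $\sum_{j<m}\rho(x_j)\le\frac{16}{15}(2L+D)$. Therefore
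$$d(x_0,x_m)\le c(2L+D)\qquad\text{and}\qquad d(u,x_m)\le d(u,z)-L+\tfrac1{15}(2L+D).$$
By Theorem \ref{fpt}, there is $z'\in F$ with $d(x_m,z')\le cD'$. By the choice of $L$ and $L'$, this vertex is as required.
\end{proof}

\begin{proposition}[Cones of the almost fixed set]
\label{conesF}
All homotopy groups of every asymptotic cone of $F$ vanish.
\end{proposition}

\begin{proof}
Let $o_n\in F$ and $\lambda_n\to\infty$. The group $H$ acts on $Y=\ulim(X,d/\lambda_n,o_n)$, and the corresponding asymptotic cone of $F$ is the subset $\ulim F$ of $Y$. Clearly $\ulim F\subseteq Y^H$. Conversely, let $(y_n)$ represent a fixed point. Then $\ulim\rho(y_n)/\lambda_n=0$, and hence $\ulim d(y_n,F)/\lambda_n=0$ by Theorem \ref{fpt}. Thus $\ulim F=Y^H$. This space is confluent by Theorem \ref{solvable}, and Proposition \ref{filling} applies.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $G$ act geometrically on $X$, and let $H\le G$ be finite and solvable. The centralizer $\Gamma$ of $H$ preserves $F$.

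We first show that $\Gamma$ has finitely many orbits in $F$. Write each $x\in F$ as $x=gv$, with $g\in G$ and $v\in V_0$. Conjugation $\gamma\mapsto g^{-1}\gamma g$ maps $H$ into the finite set $\Sigma$ of \eqref{sigma}. Suppose that $x=gv$ and $x'=g'v$ give the same vertex $v$ and the same map $H\to\Sigma$. Then $g'g^{-1}$ belongs to $\Gamma$ and takes $x$ to $x'$. There are finitely many possibilities for the vertex and the map, so there are finitely many orbits.

Join two vertices of $F$ by an edge if their distance is at most $L'$. By Proposition \ref{undist}, the resulting locally finite graph is connected, and its path metric is bi-Lipschitz equivalent to the metric of $F$. The group $\Gamma$ acts geometrically on this graph. By the \v Svarc--Milnor lemma, $\Gamma$ is finitely generated and an orbit map $\Gamma\to F$ is a quasi-isometry. Hence $\Gamma$ is undistorted in $G$, and its asymptotic cones are homeomorphic to asymptotic cones of $F$. By Proposition \ref{conesF} and the theorem of Gromov and Riley quoted in Section \ref{prelim}, $\Gamma$ is of type $F_\infty$ and its Dehn function is polynomially bounded. The normalizer of $H$ contains $\Gamma$ with finite index, so it has the same properties.
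\end{proof}

For the family of all finite subgroups, Theorem E follows from Corollary \ref{conj}, Theorem D and a criterion of L\"uck \cite[Theorem 4.2]{Lu}. The same inductive construction works for smaller families, and we include it for completeness.

\begin{proof}[Proof of Theorem E]
By Corollary \ref{conj}, the family consists of finitely many conjugacy classes. Let $K_1,\dots,K_m$ be representatives, listed by non-increasing order. We construct $G$--CW complexes $\emptyset=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_m$ of finite type. The isotropy groups of $Z_i$ will be conjugates of $K_1,\dots,K_i$, and the fixed point sets of these groups in $Z_i$ will be contractible. Then $Z_m$ is the required model.

Given $Z_{i-1}$, put $K=K_i$ and $W=N_G(K)/K$. By Theorem D, the group $W$ is of type $F_\infty$. For a finite subgroup $L\le G$, the set $(G/L)^K$ has finitely many $W$--orbits. Hence $T=Z_{i-1}^K$ is a $W$--CW complex of finite type with finite stabilizers.

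We make $T$ contractible by attaching free $W$--orbits of cells, finitely many in each dimension. Since $W$ is finitely generated, finitely many orbits of vertices and edges make $T$ nonempty and connected. The group of all lifts of elements of $W$ to the universal cover of $T$ is then finitely generated, and it maps onto $W$ with kernel $\pi_1T$. As $W$ is finitely presented, this kernel is the normal closure of a finite set. So finitely many orbits of $2$--cells make $T$ simply connected.

Now suppose that $T$ has been made $(k-1)$--connected, where $k\ge2$. Its augmented cellular chain complex is exact in degrees below $k$, and consists of $\Z W$--modules of type $FP_\infty$. The module of $k$--cycles is therefore finitely generated, and so is $\pi_kT\cong H_kT$. Finitely many orbits of $(k+1)$--cells kill this module.

Let $Z_i$ be obtained from $Z_{i-1}$ by attaching one cell $G/K\times D^k$ for each orbit of cells $W\times D^k$ above. Since $(G/K)^K=W$, the set $Z_i^K$ is contractible. For $j<i$, no conjugate of $K_j$ is contained in $K$, so the fixed point set of $K_j$ is unchanged.
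\end{proof}

\section{Remarks on the remaining cases}
\label{final}

\begin{remark}
Solvability is used only in the induction in Theorem \ref{solvable}. That proof shows that the class of finite groups satisfying the conclusions of the theorem is closed under extensions. The solvable groups mark the limit of arguments which use nothing but the contractibility of fixed point sets. Indeed, by a theorem of Oliver \cite{Ol}, every non-solvable finite group acts on a disk without a global fixed point, in such a way that the fixed point set of every solvable subgroup is a disk. A proof for $A_5$ must therefore make further use of the metric. We do not know whether Theorem C holds for $A_5$.
\end{remark}

\begin{remark}
It is natural to ask whether the constant $D$ of Theorem C can be chosen to depend only on $\Delta$. A positive answer would bound the orders of all finite subgroups of a weakly modular group: every Sylow subgroup of a finite subgroup would be conjugate into the finite set $\Sigma$ of \eqref{sigma}. Our argument does not give this, because the confluence constant grows at each step of the subnormal series and the group $H$ is fixed before passing to the ultralimit.
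\end{remark}

\end{document}
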